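\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Hk}{H_{(k)}^{\infty}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Index formulas and sharp degree bounds]{Index formulas and sharp degree bounds
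for superoptimal meromorphic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a superoptimal approximant, with at most $k$ poles in the unit disc, to a bounded
$m\times n$ matrix-valued function $\Phi$. For every $\sigma>\|H_\Phi\|_{\rm e}$, we compute the
Toeplitz index of the part of $\Phi-Q$ that carries the singular values not less than $\sigma$.
The error need not be square or of full rank, $\Phi$ need not be $k$-admissible, and the singular
values $s_{k-1}(H_\Phi)$ and $s_k(H_\Phi)$ may coincide. This extends an index formula of
Condori, and corrects it in the case that he considered. As an application, we find the largest
possible McMillan degree of $Q$ when $\Phi$ is rational of degree $d>k$ with all its poles in the
disc. With $\rho=\min\{m,n,d-k\}$, it equals $\rho d-\rho(\rho+1)/2$ if $\rho=\min\{m,n\}$, and
exceeds this number by $k$ otherwise. The case $m=n=2$, $k=0$ is a theorem of Peller and Vasyunin.
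\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\varphi$ is continuous on the unit circle $\T$, and that $q$ is its best uniform
approximant in the class $\Hk$ of bounded functions with at most $k$ poles in the unit disc $\D$.
If the singular values of the Hankel operator $H_\varphi$ satisfy
$0<s_k(H_\varphi)<s_{k-1}(H_\varphi)$, then $|\varphi-q|$ is constant and
\begin{equation}\label{scalar}
  \ind T_{\varphi-q}=2k+\mu,
\end{equation}
where $\mu$ is the multiplicity of $s_k(H_\varphi)$ (see Chapter 4 in \cite{Pe}). For rational
$\varphi$, this identity leads to the sharp bound on the degree of $q$.

For matrix-valued functions, the role of $q$ is taken by a \emph{superoptimal} approximant $Q$,
which minimizes the essential suprema of all singular values of the error in lexicographic order.
Its existence and uniqueness for continuous $\Phi$ were proved in \cite{PY1} for $k=0$, and in
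\cite{Tr} and \cite{PY2} for general $k$ under the gap condition
\begin{equation}\label{gap}
  s_k(H_\Phi)<s_{k-1}(H_\Phi).
\end{equation}

The analog of \eqref{scalar} was studied by Condori \cite{Co}. He assumes that $\Phi$ is square,
that \eqref{gap} holds, and that all superoptimal singular values exceed $\|H_\Phi\|_{\rm e}$.
His main result (Theorem 6.2 there) asserts that $\ind T_{\Phi-Q}=\dim\ker T_{\Phi-Q}=2k+\dim\cE$,
where
\[
  \cE=\{\xi\in\ker H_Q:\|H_\Phi\xi\|_2=\|(\Phi-Q)\xi\|_2\}=\ker H_Q\cap\ker T_{\Phi-Q}.
\]
For $k\geq1$ this needs a correction, since $\cE$ has codimension at most $k$ in
$\ker T_{\Phi-Q}$. The proof relies on observation (4) in section 5 of \cite{Co}, according to
which $H_Q^*H_\Phi$ vanishes on $\cE$. That condition is not automatic, and it has to be imposed.
Thus we put
\[
  \cN=\{\xi\in\cE:H_Q^*H_\Phi\xi=0\}.
\]

\begin{ex}\label{theEx}
In Example 1.1 of \cite{Co}, one has $k=1$ and
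\[
  Q=\frac{1}{3\sqrt2}\begin{pmatrix}\bar z&0\\0&0\end{pmatrix},\qquad
  \Phi-Q=\frac1{\sqrt2}\begin{pmatrix}\bar z&-1\\1&z\end{pmatrix}
  \begin{pmatrix}\bar z^4&0\\0&\frac13\bar z^2\end{pmatrix}.
\]
The kernel of $T_{\Phi-Q}$ consists of the columns $(f_0+\dots+f_4z^4,\ g_0+g_1z)^t$ with
$3f_4+g_1=0$, and has dimension $6$. The space $\cE$ is cut out by $f_0=0$, so $2k+\dim\cE=7$.
The space $\cN$ is cut out by the further equation $3f_4-g_1=0$, so $2k+\dim\cN=6$.
\end{ex}

We prove an index formula that requires none of the three assumptions above. Let $\Phi$ be any
bounded $m\times n$ function, let $Q$ be any superoptimal approximant to it in $\Hk$, and let
$\|H_\Phi\|_{\rm e}<\sigma\leq s_k(H_\Phi)$. The Schmidt vectors of $(\Phi-Q)(\zeta)$ and of its
transpose that belong to singular values $\geq\sigma$ turn out to span the ranges of two inner
functions $\Upsilon$ and $\Gamma$, each with $r$ columns, say. Our main result,
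Theorem \ref{main}, states that
\begin{equation}\label{introMain}
  \ind T_{\Gamma^t(\Phi-Q)\Upsilon}=\rank H_{Q\Upsilon}+\rank H_{\Gamma^tQ}+\dim\cN_\sigma,
\end{equation}
where $\cN_\sigma=\cN\cap\Upsilon H^2(\C^r)$, and that $\dim\cN_\sigma\geq r(k+1-\rank H_Q)$.
In fact, $Q$ only has to minimize the first $r$ singular values.

The term $2k$ in \eqref{scalar} therefore splits into a right and a left count of poles, and the
two may differ. In Example \ref{theEx}, formula \eqref{introMain} reads $4=1+0+3$ for $\sigma=1$
and $6=1+1+4$ for $\sigma=1/3$. Under the assumptions of \cite{Co} it gives
\[
  \ind T_{\Phi-Q}=2k+\dim\cN=k+\dim\cE,
\]
and the two final corollaries of \cite{Co} remain true. We also obtain a criterion for
superoptimality, and we show that every continuous $\Phi$ has superoptimal approximants in
$\Hk$ whether or not \eqref{gap} holds.

Having the formula at every level $\sigma$ allows us to settle the degree problem, which is one of
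the motivations in \cite{Co}. Let $\Phi$ be rational of McMillan degree $d>k$ with all its poles
in $\D$, and let $\rho=\min\{m,n,d-k\}$. We prove in Theorem \ref{degThm} that the largest
possible degree of $Q$ is
\begin{equation}\label{Ddef}
  D(m,n,d,k)=\sum_{j=1}^{\rho}(d-j)+
  \begin{cases}0,&\rho=\min\{m,n\},\\ k,&\rho<\min\{m,n\}.\end{cases}
\end{equation}
Peller and Vasyunin \cite{PV} found the sharp bound $2d-3$ for $m=n=2$, $k=0$ and $d\geq2$.
Upper bounds for arbitrary sizes were obtained by state-space methods, under an additional
assumption, in \cite{LHG}; for the development of those methods see \cite{HLG}, \cite{JL} and
\cite{KJH}. We claim no priority for the sum $\sum(d-j)$ as an upper bound. The contribution here
is the exact maximum for all $m$, $n$, $d$ and $k$, with no assumption on $\Phi$.

Our use of matrix weights follows Treil \cite{Tr} and Peller and Treil \cite{PT}. The idea of
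multiplying the error by Blaschke--Potapov products on both sides is Condori's. To dispense with
\eqref{gap}, we move the poles of $Q$ by a formula borrowed from the Youla parametrization of
control theory (see \cite{Vi}). The extremal examples are built by reversing the diagonalization
of \cite{PY1} and \cite{PY2} while forcing poles to cancel, as was done for $2\times2$ functions
in \cite{PV}.

Section \ref{secBack} collects the known results that we use, and section \ref{secFred} contains
two lemmas on Toeplitz operators. The spaces $\cN_\sigma$ are studied in section \ref{secPoles}.
The index formula and the criterion are proved in section \ref{secIndex}, existence in
section \ref{secExist}, and the degree bound in section \ref{secDeg}.

\subsection{Notation and terminology}
We adopt the following conventions:

$\M_{m,n}$ is the space of $m\times n$ matrices with the operator norm, $\M_n=\M_{n,n}$, and
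$A^t$ is the transpose of $A$;

$s_j(T)$, $j\geq0$, is the distance from an operator $T$ to the operators of rank at most $j$,
$s_{-1}(T)=\infty$, and $\|T\|_{\rm e}$ is the essential norm;

$\pP_+$ and $\pP_-$ are the projections of $L^2$ onto $H^2$ and $H^2_-=L^2\ominus H^2$;

$H_Ff=\pP_-Ff$ and $T_Ff=\pP_+Ff$ for $F\in L^\infty(\M_{m,n})$ and $f\in H^2(\C^n)$;

$Jf=\bar z\bar f$, so that $J$ interchanges $H^2$ and $H^2_-$ and $H_F^*J=JH_{F^t}$;

$\tau_j(F)=\esssup_{\zeta\in\T}s_j(F(\zeta))$, $\deg_-F=\rank H_F$, and $\deg_+F=\rank H_{F^*}$;

a \emph{weight} is a function $W\in L^\infty(\M_n)$ with $W\geq0$, and $\|f\|_W^2=(Wf,f)_{L^2}$;

a subspace of $H^2(\C^n)$ is \emph{invariant} if it is closed and invariant under multiplication
by $z$;

and a subspace of $H^2(\C^n)$ \emph{spans} a family of subspaces $S(\zeta)\subseteq\C^n$ if it
contains finitely many functions whose values span $S(\zeta)$ for a.e.\ $\zeta\in\T$. In this case
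$\dim S(\zeta)$ is a.e.\ constant, because a minor formed from $H^2$ functions either vanishes
identically or is non-zero a.e.

\section{Background}\label{secBack}

The facts quoted without proof in this section are classical; see \cite{Pe}, in particular
Chapters 2--4.

\subsection{Hankel operators and poles}
The invariant subspaces of $H^2(\C^n)$ of finite codimension are the spaces $BH^2(\C^n)$, where
$B$ is a finite Blaschke--Potapov product, that is, a square rational inner function. The
codimension is the degree $\deg B$, and it equals the degree of the Blaschke product $\det B$.
We have
\[
  \Hk(\M_{m,n})=\{Q\in L^\infty(\M_{m,n}):\deg_-Q\leq k\}.
\]
For $Q$ in this class there are Blaschke--Potapov products $B$ and $\Lambda$, both of degree
$\deg_-Q$, such that
\begin{equation}\label{BLambda}
  \ker H_Q=BH^2(\C^n),\qquad \ker H_Q^*=J\ker H_{Q^t}=\overline\Lambda H^2_-(\C^m).
\end{equation}
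By Kronecker's theorem, a bounded function $F$ is rational if and only if $\deg_-F$ and $\deg_+F$
are finite, and then its McMillan degree is $\deg F=\deg_-F+\deg_+F$. The identity
\begin{equation}\label{product}
  H_{FG}=H_FT_G+\pP_-FH_G
\end{equation}
shows that multiplying $F$ on either side by a contractive analytic function does not increase
$\deg_-F$, $s_j(H_F)$ or $\|H_F\|_{\rm e}$. The matrix Adamyan--Arov--Krein theorem states that
\begin{equation}\label{AAK}
  s_k(H_\Phi)=\min\{\|\Phi-Q\|_\infty:Q\in\Hk(\M_{m,n})\}
  \quad\text{for }\Phi\in L^\infty(\M_{m,n}).
\end{equation}

\subsection{Matrix weights}
A weight $W$ with bounded inverse has a factorization $W=O^*O$ with $O^{\pm1}\in H^\infty(\M_n)$.
Applying \eqref{AAK} to $\Phi O^{-1}$, we see that
\begin{equation}\label{wAAK}
  s_k(H_{\Phi O^{-1}})\leq1\ \Longrightarrow\
  (\Phi-R)^*(\Phi-R)\leq W\text{ for some }R\in\Hk(\M_{m,n}).
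\end{equation}
For $k=0$, the hypothesis means that $\|H_\Phi f\|_2\leq\|f\|_W$ for all $f\in H^2(\C^n)$.
If $F^*F\leq W$, then $\|H_Ff\|_2\leq\|Ff\|_2\leq\|f\|_W$, and therefore
\begin{equation}\label{equality}
  F^*F\leq W,\ \ \|H_Ff\|_2=\|f\|_W\ \Longrightarrow\ Ff=H_Ff,\ \ F^*Ff=Wf.
\end{equation}

\begin{lemma}\label{limit}
Suppose that $R_i\in\Hk(\M_{m,n})$, $(\Phi-R_i)^*(\Phi-R_i)\leq W_i$, and $W_i\to W$ boundedly
a.e. Then $(\Phi-R)^*(\Phi-R)\leq W$ for some $R\in\Hk(\M_{m,n})$.
\end{lemma}
\begin{proof}
We may assume that $R_i\to R$ weak-$*$. Then $H_{R_i}\to H_R$ in the weak operator topology, so
$\rank H_R\leq k$. For all $f\in L^2(\C^n)$, we have
$\|(\Phi-R)f\|_2\leq\liminf\|(\Phi-R_i)f\|_2\leq\|f\|_W$.
\end{proof}

\subsection{Superoptimal approximation}
Fix $\Phi\in L^\infty(\M_{m,n})$ and $k\geq0$. Put $\Omega_{-1}=\Hk(\M_{m,n})$, and let $\Omega_j$
be the set of functions $Q$ that minimize $\tau_j(\Phi-Q)$ over $\Omega_{j-1}$. The elements of
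$\Omega_{\min\{m,n\}-1}$ are the \emph{superoptimal approximants} to $\Phi$ in $\Hk$, and for
such $Q$ the numbers $\tau_j(\Phi-Q)$ are the \emph{superoptimal singular values}. One calls
$\Phi$ \emph{$k$-admissible} if \eqref{gap} holds and the non-zero superoptimal singular values
exceed $\|H_\Phi\|_{\rm e}$. We only need a partial form of superoptimality.

\begin{definition}
Let $Q\in\Hk(\M_{m,n})$ and $0<\sigma\leq\|\Phi-Q\|_\infty$, and let $r$ be the number of indices
$j$ with $\tau_j(\Phi-Q)\geq\sigma$. We say that $Q$ is \emph{superoptimal down to $\sigma$} if
$Q\in\Omega_{r-1}$.
\end{definition}

A superoptimal approximant has this property for every $\sigma\in(0,s_k(H_\Phi)]$.

\section{Fredholm Toeplitz operators and truncated weights}\label{secFred}

For $F\in L^\infty(\M_{m,n})$ and $\sigma>0$, let $\fS_F^\sigma(\zeta)$ be the spectral subspace
of $F(\zeta)^*F(\zeta)$ for the interval $[\sigma^2,\infty)$. Put
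\[
  W_F^\sigma=\max\{F^*F,\sigma^2\},\qquad
  \cK_\sigma(F)=\{f\in\ker T_F:f(\zeta)\in\fS_F^\sigma(\zeta)\text{ a.e.}\},
\]
where the maximum is understood in the sense of the functional calculus.

\begin{lemma}\label{coercive}
If $\sigma>\|H_F\|_{\rm e}$, then $\dim\cK_\sigma(F)<\infty$ and there is a $c>0$ such that
\[
  \|f\|_{W_F^\sigma}^2-\|H_Ff\|_2^2\geq c\,\dist(f,\cK_\sigma(F))^2
  \quad\text{for }f\in H^2(\C^n).
\]
\end{lemma}
\begin{proof}
Let $W=W_F^\sigma$ and $\Delta=T_W-H_F^*H_F$. Then
$(\Delta f,f)=((W-F^*F)f,f)+\|T_Ff\|_2^2$, so $\Delta\geq0$ and $\ker\Delta=\cK_\sigma(F)$. Since
$\Delta\geq\sigma^2I-H_F^*H_F$, zero is not in the essential spectrum of $\Delta$.
\end{proof}

\begin{lemma}\label{onto}
Let $G\in L^\infty(\M_r)$ satisfy $G^*G\geq\sigma^2I$ with $\sigma>\|H_G\|_{\rm e}$, and suppose
that $\ker T_G$ spans $\C^r$. Then $T_G$ is Fredholm and surjective. If in addition
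$\deg_-G<\infty$, then
\begin{equation}\label{inverse}
  \deg_-G^{-1}=\deg_-G-\ind T_G.
\end{equation}
\end{lemma}
\begin{proof}
Here $W_G^\sigma=G^*G$. By Lemma \ref{coercive}, $\ker T_G$ is finite dimensional and
$\|T_Gf\|_2^2\geq c\,\dist(f,\ker T_G)^2$, so $T_G$ has closed range. Let $g\in\ker T_G^*$ and
$f\in\ker T_G$. The scalar function $g^*(Gf)=(G^*g)^*f$ belongs to both $\overline{zH^1}$ and
$zH^1$, and hence vanishes. As $\ker T_G$ spans $\C^r$ and $G$ is invertible, $g=0$.

The restriction of $T_G$ to $\ker H_G$ is multiplication by $G$. It is injective with range
$\ker H_{G^{-1}}$, and its index is $\ind T_G-\deg_-G$. This proves \eqref{inverse}.
\end{proof}

\section{Perturbation of poles and Schmidt subspaces}\label{secPoles}

In this section and the next, $\Phi\in L^\infty(\M_{m,n})$, $Q\in\Hk(\M_{m,n})$, $\Psi=\Phi-Q$,
$\kappa=\deg_-Q$, and $B$ and $\Lambda$ are as in \eqref{BLambda}. For $\sigma>0$, define
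\[
  \cE_\sigma=\cK_\sigma(\Psi)\cap\ker H_Q,\qquad
  \cN_\sigma=\{\xi\in\cE_\sigma:H_Q^*H_\Phi\xi=0\}.
\]
If $\xi\in\cE_\sigma$, then $H_\Phi\xi=\Psi\xi$. If $\xi\in\cN_\sigma$, then also
$H_\Phi^*H_\Phi\xi=\pP_+\Psi^*\Psi\xi$. Thus
\begin{equation}\label{Ninker}
  \cN_\sigma\subseteq\ker\big(T_{W_\Psi^\sigma}-H_\Phi^*H_\Phi\big).
\end{equation}

Our aim is to show that $\cN_\sigma$ spans $\fS_\Psi^\sigma$. A perturbation
$Q+\eps\overline\Lambda FB^*$ with analytic $F$ may have up to $2k$ poles. The next lemma
restores the number of poles by a correction of order $\eps^2$. It is important that the
corrected perturbation still has $F$ as a factor on both sides.

\begin{lemma}\label{youla}
Let $C$ be a Blaschke--Potapov product such that $\deg C\leq k$ and $QC\in H^\infty(\M_{m,n})$.
There is a $Z\in L^\infty(\M_{n,m})$ such that, for each $F\in H^\infty(\M_{m,n})$ and all small
$\eps>0$,
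\[
  Q_\eps=Q+\eps\overline\Lambda F(I+\eps ZF)^{-1}C^*\in\Hk(\M_{m,n}).
\]
\end{lemma}
\begin{proof}
The columns of $\pP_-\overline\Lambda$ are orthogonal to $\overline\Lambda H^2_-(\C^m)=\ker H_Q^*$,
so they lie in the range of $H_Q$. Being finite dimensional, this range is the image of the
polynomials. Hence there is a polynomial $Y$ with $QY+\overline\Lambda\in H^\infty(\M_m)$. Put
$Z=C^*Y$ and $C_\eps=C+\eps YF=C(I+\eps ZF)$. Then
\[
  Q_\eps C_\eps=QC+\eps(QY+\overline\Lambda)F\in H^\infty(\M_{m,n}),
\]
so $\ker H_{Q_\eps}$ contains the range of $T_{C_\eps}$. For small $\eps$, the operator
$T_{C_\eps}$ is injective and Fredholm of index $-\deg C$. Therefore $\deg_-Q_\eps\leq k$.
\end{proof}

For $k=0$ and admissible $\Phi$, the following theorem is due to Peller and Treil \cite{PT}.

\begin{thm}\label{spanThm}
Suppose that $Q$ is superoptimal down to $\sigma>\|H_\Phi\|_{\rm e}$, and let $r$ be the number
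of indices $j$ with $\tau_j(\Psi)\geq\sigma$. Then $s_j(\Psi(\zeta))=\tau_j(\Psi)$ a.e.\ for
$j<r$. Moreover, if $C$ is as in Lemma \ref{youla} and $U=\Lambda^t\Psi C$, then $\cK_\sigma(U)$
spans $\fS_U^\sigma$.
\end{thm}
\begin{proof}
The matrices $U(\zeta)$ and $\Psi(\zeta)$ have the same singular values, and
$\|H_U\|_{\rm e}\leq\|H_\Phi\|_{\rm e}$. Let $\sigma_1>\dots>\sigma_q$ be the distinct numbers
among $\tau_0(\Psi),\dots,\tau_{r-1}(\Psi)$. Let $r_i$ be the number of indices $j$ with
$\tau_j(\Psi)\geq\sigma_i$, and let $E_i(\zeta)$ be the span of the values of a basis of
$\cK_{\sigma_i}(U)$. Put $r_0=0$ and $E_0=\{0\}$. Then, a.e.,
\[
  E_{i-1}\subseteq E_i\subseteq\fS_U^{\sigma_i}\quad\text{and}\quad\dim\fS_U^{\sigma_i}\leq r_i.
\]
We prove by induction that $\dim E_i=r_i$. This gives $E_i=\fS_U^{\sigma_i}$ and
$s_j(U(\zeta))=\sigma_i$ a.e.\ for $r_{i-1}\leq j<r_i$. The theorem then follows, because
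$\tau_r(U)<\sigma$ forces $\fS_U^\sigma=\fS_U^{\sigma_q}$.

Assume the claim for $i-1$, and write $E=E_i$, $\cK=\cK_{\sigma_i}(U)$ and $W=W_U^{\sigma_i}$. On
$E_{i-1}^\perp$ we have $U^*U\leq\sigma_i^2I$, so $U^*U=\sigma_i^2I$ on
$\fS_U^{\sigma_i}\ominus E_{i-1}$. Consequently, $E$ reduces $U^*U$, $W=U^*U$ on $E$, and
$W=\sigma_i^2I$ on $E^\perp$.

Let $P(\zeta)$ be the orthogonal projection onto $E(\zeta)^\perp$. Since $P$ annihilates $\cK$,
we have $\|Pf\|_2\leq\dist(f,\cK)$. By Lemma \ref{coercive}, there is a $c\in(0,\sigma_i^2)$ such
that $\|H_Uf\|_2\leq\|f\|_{W-cP}$ for all $f\in H^2(\C^n)$. By \eqref{wAAK}, there is an
$F\in H^\infty(\M_{m,n})$ with
\[
  (U-F)^*(U-F)\leq W-cP.
\]
For $f\in\cK$ we have $\|H_{U-F}f\|_2=\|f\|_{W-cP}$. Hence \eqref{equality} gives
$(U-F)f=H_Uf=Uf$ and $(U-F)^*Uf=Wf=U^*Uf$. Thus, a.e., $F$ vanishes on $E$ and its range is
orthogonal to $UE$. The function $F_\eps=\eps F(I+\eps ZF)^{-1}$ has the same two properties.

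Take $Q_\eps\in\Hk(\M_{m,n})$ from Lemma \ref{youla}, so that $\Lambda^t(\Phi-Q_\eps)C=U-F_\eps$.
This matrix is the orthogonal sum of $U:E\to UE$ and $U-F_\eps:E^\perp\to(UE)^\perp$. Since
$U-F_\eps=(1-\eps)U+\eps(U-F)+O(\eps^2)$ in $L^\infty$, the norm of the second summand is at most
\[
  (1-\eps)\sigma_i+\eps(\sigma_i^2-c)^{1/2}+O(\eps^2)<\sigma_i
\]
for small $\eps$, uniformly on $\T$. Let $e=\dim E$. The singular values of the first summand are
the $e$ largest singular values of $U$, and they are at least $\sigma_i$. It follows that
$\tau_j(\Phi-Q_\eps)=\tau_j(\Psi)$ for $j<e$, while $\tau_e(\Phi-Q_\eps)<\sigma_i$. If $e<r_i$,
then $\tau_e(\Psi)\geq\sigma_i$, which contradicts $Q\in\Omega_e$. Hence $e=r_i$.
\end{proof}

\begin{cor}\label{Nspans}
Under the hypotheses of Theorem \ref{spanThm}, $\cN_\sigma$ spans $\fS_\Psi^\sigma$ and
$\dim\cN_\sigma\geq r(k-\kappa+1)$.
\end{cor}
\begin{proof}
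Let $\cK=\cK_\sigma(\Lambda^t\Psi B)$. By \eqref{BLambda}, $\cN_\sigma=B\cK$, and the first claim
is Theorem \ref{spanThm} with $C=B$. If $\cM=B_1H^2(\C^n)$ is an invariant subspace of
codimension at most $k-\kappa$, then $\cK\cap\cM=B_1\cK_\sigma(\Lambda^t\Psi BB_1)$. Taking
$C=BB_1$, we find that
\begin{equation}\label{spare}
  \cK\cap\cM\text{ spans a family of $r$-dimensional subspaces.}
\end{equation}

If $f\in\cK$ and $f(0)=0$, then $\bar zf\in\cK$. So the spaces
$V_i=\{f(0):f\in H^2(\C^n),\ z^if\in\cK\}$, $i\geq0$, decrease, and $\sum\dim V_i=\dim\cK$. Choose
$f_1,\dots,f_s\in H^2(\C^n)$ and integers $\ell_j\geq1$ such that $z^{\ell_j-1}f_j\in\cK$ and,
for each $i$, the vectors $f_j(0)$ with $\ell_j>i$ form a basis of $V_i$. The functions $z^if_j$,
$0\leq i<\ell_j$, then form a basis of $\cK$. The vectors $f_j(\zeta)$ are independent a.e.,
because the $f_j(0)$ are, and so $s=r$.

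Fix $j$. Since the $f_i(0)$ are independent, there is a polynomial row $u$ such that
$uf_i-\delta_{ij}\in z^{\ell_j}H^2$ for all $i$. The invariant subspace
$\cM=\{f:uf\in z^{\ell_j}H^2\}$ has codimension at most $\ell_j$. Every element of $\cK\cap\cM$
is a combination, with polynomial coefficients, of the $r-1$ functions $f_i$, $i\neq j$. By
\eqref{spare}, $\ell_j>k-\kappa$. Summing over $j$ completes the proof.
\end{proof}

\section{The index formula}\label{secIndex}

Suppose that $Q$ is superoptimal down to $\sigma>\|H_\Phi\|_{\rm e}$. By Corollary \ref{Nspans},
$\cN_\sigma$ spans $\fS_\Psi^\sigma$, and therefore $J\Psi\cN_\sigma\subseteq H^2(\C^m)$ spans
$\overline{\Psi\fS_\Psi^\sigma}=\fS_{\Psi^t}^\sigma$. The Beurling--Lax theorem provides inner
functions $\Upsilon$ and $\Gamma$, of sizes $n\times r$ and $m\times r$, such that
\begin{align*}
  \Upsilon H^2(\C^r)&=\{f\in H^2(\C^n):f(\zeta)\in\fS_\Psi^\sigma(\zeta)\text{ a.e.}\},\\
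  \Gamma H^2(\C^r)&=\{g\in H^2(\C^m):g(\zeta)\in\fS_{\Psi^t}^\sigma(\zeta)\text{ a.e.}\}.
\end{align*}
They are unique up to constant unitary right factors. We take $\Upsilon=I$ if $r=n$, and
$\Gamma=I$ if $r=m$. Put $G=\Gamma^t\Psi\Upsilon$. Then
\begin{equation}\label{Gfacts}
  \Psi\Upsilon=\overline\Gamma G,\qquad\Gamma^t\Psi=G\Upsilon^*,\qquad
  G^*G\geq\sigma^2I,\qquad\|H_G\|_{\rm e}<\sigma.
\end{equation}

\begin{thm}\label{main}
Let $\Phi\in L^\infty(\M_{m,n})$ and $k\geq0$, and let $Q\in\Hk(\M_{m,n})$ be superoptimal down
to $\sigma>\|H_\Phi\|_{\rm e}$. Put $\alpha=\deg_-(Q\Upsilon)$ and $\beta=\deg_-(\Gamma^tQ)$.
Then the Toeplitz operator with the $r\times r$ symbol $G=\Gamma^t(\Phi-Q)\Upsilon$ is Fredholm
and surjective, and
\begin{equation}\label{mainFormula}
  \ind T_G=\dim\cK_\sigma(\Phi-Q)=\alpha+\dim\cE_\sigma=\alpha+\beta+\dim\cN_\sigma.
\end{equation}
Moreover, $\dim\cN_\sigma\geq r(k+1-\deg_-Q)$.
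\end{thm}
\begin{proof}
As in \eqref{BLambda}, write $\ker H_{Q\Upsilon}=B_0H^2(\C^r)$ and
$\ker H_{\Gamma^tQ}^*=\overline{\Lambda_0}H^2_-(\C^r)$, where $\deg B_0=\alpha$ and
$\deg\Lambda_0=\beta$. Put $G_1=GB_0$ and $G_2=\Lambda_0^tGB_0$.

Let $g\in L^2(\C^r)$. By the definition of $\Gamma$, we have $\overline\Gamma g\in H^2_-(\C^m)$
if and only if $g\in H^2_-(\C^r)$, and in that case $H_Q^*\overline\Gamma g=H_{\Gamma^tQ}^*g$.
For $f\in H^2(\C^r)$, we also have $\Psi\Upsilon f=\overline\Gamma Gf$ and
$H_Q\Upsilon f=H_{Q\Upsilon}f$. Therefore
\[
  \cK_\sigma(\Psi)=\Upsilon\ker T_G,\qquad
  \cE_\sigma=\Upsilon B_0\ker T_{G_1},\qquad
  \cN_\sigma=\Upsilon B_0\ker T_{G_2}.
\]
All three spaces contain $\cN_\sigma$, so each of the three kernels spans $\C^r$ by
Corollary \ref{Nspans}. The inequalities in \eqref{Gfacts} hold for $G_1$ and $G_2$ as well. By
Lemma \ref{onto}, the operators $T_G$, $T_{G_1}$ and $T_{G_2}$ are Fredholm and surjective. Their
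indices are thus the dimensions of $\cK_\sigma(\Psi)$, $\cE_\sigma$ and $\cN_\sigma$.

Now $T_{G_1}=T_GT_{B_0}$, and the operator
$T_{G_2}-T_{\Lambda_0^t}T_{G_1}=H_{\overline{\Lambda_0}}^*H_{G_1}$ has finite rank. Hence
$\ind T_{G_1}=\ind T_G-\alpha$ and $\ind T_{G_2}=\ind T_{G_1}-\beta$, which proves
\eqref{mainFormula}. The last claim is contained in Corollary \ref{Nspans}.
\end{proof}

\begin{cor}\label{square}
Let $Q$ be a superoptimal approximant in $\Hk(\M_n)$ to $\Phi\in L^\infty(\M_n)$, and let
$\kappa=\deg_-Q$. If $\tau_{n-1}(\Phi-Q)>\|H_\Phi\|_{\rm e}$, then $T_{\Phi-Q}$ is Fredholm and
surjective, and
\[
  \ind T_{\Phi-Q}=\kappa+\dim\cE=2\kappa+\dim\cN\geq2k+n+(n-2)(k-\kappa).
\]
In particular, $\ind T_{\Phi-Q}\geq2k+n$ for $n\geq2$, even if \eqref{gap} fails.
\end{cor}
\begin{proof}
Take $\sigma=\tau_{n-1}(\Phi-Q)$. Then $\Upsilon=\Gamma=I$ and $\alpha=\beta=\kappa$.
\end{proof}

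When \eqref{gap} holds, $\cN_\sigma$ is a space of weighted Schmidt vectors of $H_\Phi$, and
Corollary \ref{Nspans} has a converse. Both facts rest on an argument with indefinite forms of
the kind used in \cite{Tr}.

\begin{lemma}\label{inertia}
Let $W$ be a weight with $\|W\|_\infty<s_{k-1}(H_\Phi)^2$, and let $R\in\Hk(\M_{m,n})$ satisfy
$(\Phi-R)^*(\Phi-R)\leq W$. Then $\deg_-R=k$, and every $\xi\in\ker(T_W-H_\Phi^*H_\Phi)$ satisfies
\[
  H_R\xi=0,\quad(\Phi-R)\xi=H_\Phi\xi,\quad(\Phi-R)^*(\Phi-R)\xi=W\xi,\quad H_R^*H_\Phi\xi=0.
\]
\end{lemma}
\begin{proof}
The form of $A=T_W-H_\Phi^*H_\Phi$ is non-negative on $\ker H_R$. By the spectral theorem for
$H_\Phi^*H_\Phi$, it is negative definite on some $k$-dimensional subspace $\cL$. Thus
$H^2(\C^n)$ is the direct sum of $\cL$ and $\ker H_R$, and $\deg_-R=k$. Let $A\xi=0$, and write
$\xi=f+g$ with $f\in\cL$ and $g\in\ker H_R$. Then $(Af,f)=(Ag,g)\geq0$, so $f=0$. Hence
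$H_R\xi=0$ and $\|H_{\Phi-R}\xi\|_2=\|\xi\|_W$, and \eqref{equality} gives the next two
identities. Finally, $H_R^*H_\Phi\xi=H_\Phi^*H_\Phi\xi-\pP_+(\Phi-R)^*(\Phi-R)\xi=-A\xi=0$.
\end{proof}

\begin{cor}\label{gapCor}
If \eqref{gap} holds in Theorem \ref{main}, then $\deg_-Q=k$ and
\[
  \cN_\sigma=\ker\big(T_{W_\Psi^\sigma}-H_\Phi^*H_\Phi\big).
\]
In particular, for $\sigma=s_k(H_\Phi)$ we have $\ind T_G=\alpha+\beta+\mu$, where $\mu$ is the
multiplicity of $s_k(H_\Phi)$.
\end{cor}
\begin{proof}
Combine \eqref{Ninker} with Lemma \ref{inertia} for $R=Q$ and $W=W_\Psi^\sigma$. If
$\sigma=s_k(H_\Phi)$, then $W=\sigma^2I$.
\end{proof}

\begin{thm}\label{criterion}
Suppose that $Q\in\Hk(\M_{m,n})$, that $\|\Phi-Q\|_\infty<s_{k-1}(H_\Phi)$, and that $\cN_\sigma$
spans $\fS_{\Phi-Q}^\sigma$ for every $\sigma>0$. Then $Q$ is the unique superoptimal approximant
to $\Phi$ in $\Hk$. For $k$-admissible $\Phi$, these conditions are also necessary.
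\end{thm}
\begin{proof}
Necessity follows from \eqref{AAK}, Theorem \ref{spanThm} and Corollary \ref{Nspans}, since
neither space changes when $\sigma$ decreases below the least non-zero superoptimal singular value.

For sufficiency, we may assume that $\Psi\neq0$. Each $\fS_\Psi^\sigma$ has constant dimension,
so $\Psi$ has constant singular values. Let $\sigma_1>\dots>\sigma_q$ be the distinct non-zero
ones. Put $W_i=W_\Psi^{\sigma_i}$, $\sigma_{q+1}=0$ and $W_{q+1}=\Psi^*\Psi$. Let $F=\Phi-R$,
where $R\in\Hk(\M_{m,n})$, and suppose that $(\tau_j(F))_j$ does not exceed $(\tau_j(\Psi))_j$
lexicographically. We must show that $F=\Psi$.

Clearly $F^*F\leq W_1$. Suppose that $F^*F\leq W_i$ for some $i\leq q$, and let
$S=\fS_\Psi^{\sigma_i}$. By \eqref{Ninker} and Lemma \ref{inertia}, $F\xi=\Psi\xi$ and
$F^*F\xi=\Psi^*\Psi\xi$ for $\xi\in\cN_{\sigma_i}$. So $F=\Psi$ and $F^*F=\Psi^*\Psi$ on $S$,
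while $F^*F\leq\sigma_i^2I$ on $S^\perp$. Thus the first $\dim S$ singular values of $F$ and
$\Psi$ agree. The next singular value of $F$ is $\|F|S^\perp\|$, and by the lexicographic
inequality it is at most $\sigma_{i+1}$. Hence $F^*F\leq W_{i+1}$. The step $i=q$ gives $F=\Psi$.
\end{proof}

\section{Existence in the absence of a gap}\label{secExist}

The existence theorems of \cite{Tr} and \cite{PY2} quoted in the introduction assume
\eqref{gap}. The following result shows that Theorem \ref{main} has content for every continuous
$\Phi$ and every $k$.

\begin{thm}\label{exist}
If $H_\Phi$ is compact, then $\Phi$ has a superoptimal approximant in $\Hk$ for each $k\geq0$.
\end{thm}
\begin{proof}
Call a bounded sequence $(F_i)$ of matrix-valued functions \emph{tight} if
$\sup_is_N(H_{F_i})\to0$ as $N\to\infty$. By \eqref{product}, products of tight sequences are
tight. For a constant unit vector $x$, the numbers
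$\|H_Fz^Nx\|_2^2=\sum_{j>N}\|\hat F(-j)x\|^2$ do not increase with $N$, whence
\[
  \sum_{j>N}\|\hat F(-j)x\|^2\leq\frac1N\sum_{j<N}\|H_Fz^jx\|_2^2\leq\frac1N\sum_{j<N}s_j(H_F)^2.
\]
It follows that a tight sequence of self-adjoint functions is precompact in $L^2$.

By \eqref{AAK}, $\Omega_0\neq\emptyset$. Suppose that $\Omega_{r-1}\neq\emptyset$, where
$1\leq r<\min\{m,n\}$. For $j<r$, let $t_j$ be the common value of $\tau_j(\Phi-Q)$ on
$\Omega_{r-1}$, and let $t_r$ be the infimum of $\tau_r(\Phi-Q)$ on this set. If $t_r=t_{r-1}$,
then $\Omega_r=\Omega_{r-1}$. Otherwise, choose $Q_i\in\Omega_{r-1}$ such that the functions
$\Psi_i=\Phi-Q_i$ satisfy $t_{r-1}>\tau_r(\Psi_i)\to t_r$.

Fix $\sigma\in\{t_0,\dots,t_{r-1}\}$. Each $Q_i$ is superoptimal down to $\sigma$. Let
$\Upsilon_i$, $\Gamma_i$ and $G_i$ be the corresponding functions in Theorem \ref{main}. Since
$s_{N+k}(H_{\Psi_i})\leq s_N(H_\Phi)$, the sequences $(\Psi_i)$ and $(G_i)$ are tight.

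We claim that $(G_i^{-1})$ is tight. Suppose that $s_N(H_{G_i})<\eps\leq\sigma/2$. On a closed
subspace $\cL$ of codimension at most $N$, we have $\|H_{G_i}f\|_2\leq\eps\|f\|_2$ and hence
$\|T_{G_i}f\|_2\geq\sigma\|f\|_2/2$. As $T_{G_i}$ is surjective, $T_{G_i}\cL$ has codimension at
most $N$. By \eqref{product}, $H_{G_i^{-1}}T_{G_i}=-\pP_-G_i^{-1}H_{G_i}$. Therefore
$s_N(H_{G_i^{-1}})\leq2\eps/\sigma^2$, which proves the claim.

By \eqref{Gfacts}, the projection onto $\fS_{\Psi_i}^\sigma$ is
$\Upsilon_i\Upsilon_i^*=\Upsilon_iG_i^{-1}\Gamma_i^t\Psi_i$. These projections thus form a tight
sequence. Passing to a subsequence, we may assume that they converge a.e.\ for each of the
finitely many $\sigma$. By Theorem \ref{spanThm}, the weight
$W_i=\max\{\Psi_i^*\Psi_i,\tau_r(\Psi_i)^2\}$ is a linear combination of these projections and
$I$, with coefficients that converge as $i\to\infty$. So $W_i$ converges boundedly a.e.\ to a
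weight with eigenvalues $t_0^2,\dots,t_{r-1}^2,t_r^2,\dots,t_r^2$. The function $R$ given by
Lemma \ref{limit} belongs to $\Omega_r$.
\end{proof}

\section{Degrees of approximants to rational functions}\label{secDeg}

Recall the number $D(m,n,d,k)$ from \eqref{Ddef}. In this section $p=\min\{m,n\}$,
$\rho=\min\{p,d-k\}$, and rational functions have no poles on $\T$.

\begin{thm}\label{degThm}
Let $m,n\geq1$ and $d>k\geq0$. If $\Phi$ is a rational $m\times n$ function with $\deg_-\Phi=d$,
then every superoptimal approximant $Q$ to $\Phi$ in $\Hk$ is rational, and
\[
  \deg Q\leq\deg_+\Phi+D(m,n,d,k).
\]
For all such $m$, $n$, $d$ and $k$, equality holds for some $\Phi$ that satisfies $\deg_+\Phi=0$
and \eqref{gap}.
\end{thm}

For instance, if $k=0$ and $\deg_+\Phi=0$, the maximal degree is $3d-6$ for $3\times3$ functions
with $d\geq3$, and the maximum over all sizes is $d(d-1)/2$.

\subsection{The upper bound}
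By Theorem \ref{spanThm}, $\Psi=\Phi-Q$ has constant singular values. Let
$\sigma_1>\dots>\sigma_q$ be the distinct non-zero ones, and put $\sigma_{q+1}=0$. Attach the
subscript $i$ to the objects of Theorem \ref{main} at the level $\sigma_i$, and put
$\nu_i=\dim\cN_{\sigma_i}$. The rank $r=r_q\geq1$ of $\Psi$ does not depend on the choice of $Q$.

\begin{lemma}\label{refined}
We have $\deg_+\Psi\leq\sum_{i=1}^q\big(d-\nu_i-\max\{\alpha_i,\beta_i\}\big)$.
\end{lemma}
\begin{proof}
We claim that, a.e.\ on $\T$,
\begin{equation}\label{layers}
  \Psi^*=\sum_{i=1}^q(\sigma_i^2-\sigma_{i+1}^2)\,\Upsilon_iG_i^{-1}\Gamma_i^t.
\end{equation}
Indeed, both sides vanish on $\ker\Psi^*$. If $\Psi x=\sigma_ly$ and $\Psi^*y=\sigma_lx$, then
\eqref{Gfacts} gives $\Upsilon_iG_i^{-1}\Gamma_i^ty=\sigma_l^{-1}\Upsilon_i\Upsilon_i^*x$. This
equals $\sigma_l^{-1}x$ for $i\geq l$ and $0$ for $i<l$, and \eqref{layers} follows.

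Consequently, $\deg_+\Psi\leq\sum\deg_-G_i^{-1}$. Since
$G_i=\Gamma_i^t\Phi\Upsilon_i-\Gamma_i^tQ\Upsilon_i$, we have
$\deg_-G_i\leq d+\min\{\alpha_i,\beta_i\}$. By \eqref{inverse} and the index formula,
\[
  \deg_-G_i^{-1}\leq d+\min\{\alpha_i,\beta_i\}-(\alpha_i+\beta_i+\nu_i).\qedhere
\]
\end{proof}

\begin{lemma}\label{rankLemma}
We have $r\leq d-k$.
\end{lemma}
\begin{proof}
Choose the superoptimal approximant $Q$ so that $\kappa=\deg_-Q$ is least. For
$0<\eps\leq\sigma_q$, factor $W_\Psi^\eps=O^*O$ with $O^{\pm1}\in H^\infty(\M_n)$. The operator
$H_{\Phi O^{-1}}=H_\Phi T_O^{-1}$ has rank $d$. Since $\cN_\eps=\cN_{\sigma_q}$, inclusion
\eqref{Ninker} shows that $H_{\Phi O^{-1}}^*H_{\Phi O^{-1}}$ is the identity on the
$\nu_q$-dimensional space $O\cN_{\sigma_q}$. Hence $\nu_q\leq d$ and
$s_{d-\nu_q}(H_{\Phi O^{-1}})\leq1$.

Apply \eqref{wAAK} and let $\eps\to0$. Lemma \ref{limit} gives an $R$ with $\deg_-R\leq d-\nu_q$
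and $(\Phi-R)^*(\Phi-R)\leq\Psi^*\Psi$. If $d-\nu_q<\kappa$, then $R$ is a superoptimal
approximant in $\Hk$ with $\deg_-R<\kappa$, contrary to our choice. So, by Theorem \ref{main},
$d\geq\kappa+\nu_q\geq\kappa+r(k-\kappa+1)\geq k+r$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{degThm}]
We have $\nu_i\geq r_i$ and $1\leq r_1<\dots<r_q=r\leq\rho$. By Lemma \ref{refined}, $Q$ is
rational and
\[
  \deg Q-\deg_+\Phi\leq\deg_-Q+\deg_+\Psi
  \leq\deg_-Q-\max\{\alpha_q,\beta_q\}+\sum_{j=1}^r(d-j).
\]
If $r=p$, then $\Upsilon_q=I$ or $\Gamma_q=I$, so $\max\{\alpha_q,\beta_q\}=\deg_-Q$ and the
right side equals $D(m,n,d,k)$. If $r<p$, the right side is at most $k+\sum_{j=1}^r(d-j)$. When
$\rho<p$, this does not exceed $D(m,n,d,k)$ because $r\leq\rho$. When $\rho=p$, the same is true
because $k\leq d-p$.
\end{proof}

\subsection{Extremal functions}
For rational $F$, the symbols $\overline F$ and $F^*$ also denote the rational functions with
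these values on $\T$. Fix $k\geq0$. We say that a pair $(\Phi,Q)$ of rational $n\times n$
functions has \emph{type $(n,d,e)$} if
\begin{enumerate}
\item[(a)] \eqref{gap} holds and $Q$ is a superoptimal approximant to $\Phi$ in $\Hk$;
\item[(b)] $\Phi$ has poles at exactly $d$ points of $\D$, all simple with residues of rank one;
\item[(c)] either $Q=\Phi$, or $Q$ is analytic at these $d$ points;
\item[(d)] $(\Phi-Q)^*$ has poles at $e$ or more other points of $\D$.
\end{enumerate}

\begin{lemma}\label{BP}
Let $b$ be a Blaschke product with simple zeros $\lambda_1,\dots,\lambda_d$, and let
$x_1,\dots,x_d\in\C^n$ be non-zero. There is a Blaschke--Potapov product $M=(x\ \ \Theta)$ of
size $n+1$, with first column $x$, such that
\begin{enumerate}
\item $\det M$ is a unimodular multiple of $b$, and $x(\lambda_i)=\Theta(\lambda_i)x_i\neq0$;
\item $v=b\bar x$ is analytic and has no zeros in the closed disc;
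\item $\Theta$ has a left inverse in $H^\infty(\M_{n,n+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions $(1,-x_i^t)f(\lambda_i)=0$, $1\leq i\leq d$, define an invariant subspace
$M^tH^2(\C^{n+1})$ of codimension $d$. The Blaschke product $\det M$ has degree $d$ and vanishes
at each $\lambda_i$, so it is a unimodular multiple of $b$. Its zeros are simple, so
$\ker M(\lambda_i)$ is spanned by $(1,-x_i^t)^t$. Hence $\Theta$ is injective at each $\lambda_i$,
and therefore at every point of the closed disc. This proves (1).

The row $v^t$ is the first row of $bM^{-1}$. Up to unimodular constants, its entries are the
maximal minors of $\Theta$, which gives (2). Since $v$ is rational, there is a
$g\in H^\infty(\C^{n+1})$ with $v^tg=1$. Then $\det(g\ \ \Theta)$ is a non-zero constant, and (3)
follows.
\end{proof}

\begin{lemma}\label{step}
If there is a pair $(\Phi_1,Q_1)$ of type $(n,d,e)$, then there is a pair of type $(n+1,d+1,e+d)$.
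\end{lemma}
\begin{proof}
Let $\Psi_1=\Phi_1-Q_1$, let $\lambda_1,\dots,\lambda_d$ be the poles of $\Phi_1$ in $\D$, and
choose $\sigma$ with $s_k(H_{\Phi_1})<\sigma<s_{k-1}(H_{\Phi_1})$. Choose distinct points
$\omega_0,\dots,\omega_d\in\D$ at which $\Phi_1$, $Q_1$ and $\Psi_1^*$ are analytic, and put
\[
  b=\prod_{i=1}^d\frac{z-\lambda_i}{1-\bar\lambda_iz},\qquad
  \theta=\prod_{j=0}^d\frac{z-\omega_j}{1-\bar\omega_jz},\qquad
  h=\frac{\prod_i(1-\bar\lambda_iz)}{\prod_j(1-\bar\omega_jz)}.
\]
Then $b/\theta=\bar z\bar h/h$ on $\T$. Let $c_i\neq0$ be the residue of $\sigma/(b\theta)$ at
$\lambda_i$, and write the residue of $\Phi_1$ at $\lambda_i$ as $-c_iy_ix_i^t$. Apply
Lemma \ref{BP} to the vectors $x_i$ to get $M=(x\ \ \Theta)$ and $v=b\bar x$. Apply it to the
vectors $y_i$ to get $N=(y\ \ \Xi)$ and $w=b\bar y$. Define
\[
  \Phi=N\begin{pmatrix}\sigma/(b\theta)&0\\0&\Phi_1\end{pmatrix}M^t
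      =\frac{\sigma}{b\theta}\,yx^t+\Xi\Phi_1\Theta^t,\qquad
  Q=\Xi Q_1\Theta^t,\qquad\Psi=\Phi-Q.
\]

\emph{Properties} (b) \emph{and} (c). The residue of $\Phi$ at $\lambda_i$ is
$\Xi(\lambda_i)(c_iy_ix_i^t-c_iy_ix_i^t)\Theta(\lambda_i)^t=0$. So the poles of $\Phi$ in $\D$
are the $d+1$ points $\omega_j$. They are simple with residues of rank one, and $Q$ is analytic
there.

\emph{Property} (a). Since $M$ and $N$ are unitary on $\T$, we have $x^tv=y^tw=b$ and
$\Theta^tv=\Xi^tw=0$. Hence
\[
  \Phi hv=\sigma J(hw),\qquad\Phi^thw=\sigma J(hv).
\]
Thus $hv$ and $hw$ are Schmidt vectors of $H_\Phi$ and $H_{\Phi^t}$ for the singular value
$\sigma$. Let $l$ be the least index with $s_l(H_\Phi)=\sigma$. As $\deg_-Q\leq k$ and
$\|\Psi\|_\infty=\sigma$, we have $l\leq k$.

Let $R$ be any best approximant to $\Phi$ in $H^\infty_{(l)}$. Apply Lemma \ref{inertia}, with
$l$ in place of $k$ and $W=\sigma^2I$, to $\Phi$ and to $\Phi^t$. It gives $Rv=0$ and $R^tw=0$.
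Therefore $R=\Xi R_1\Theta^t$ with $R_1=\Xi^*R\overline\Theta$, and $\deg_-R_1\leq l$ by
Lemma \ref{BP}(3). Now
\[
  \Phi-R=N\diag\big(\sigma/(b\theta),\,\Phi_1-R_1\big)M^t,
\]
so $\|\Phi_1-R_1\|_\infty\leq\sigma<s_{k-1}(H_{\Phi_1})$. This forces $l=k$, so \eqref{gap}
holds. Moreover, the singular values of $\Phi-R$ are $\sigma$ followed by those of $\Phi_1-R_1$.
Since $Q_1$ is superoptimal for $\Phi_1$, it follows that $Q$ is superoptimal for $\Phi$.

\emph{Property} (d). We have $\Psi^*=(M^t)^{-1}\diag(\sigma b\theta,\Psi_1^*)N^{-1}$, and $M$ and
$N$ are invertible in $\D$ away from the $\lambda_i$. So the $e$ given poles of $\Psi_1^*$ are
poles of $\Psi^*$. Neither they nor the $\lambda_i$ are among the $\omega_j$. It remains to show
that $\Psi^*$ has a pole at each $\lambda_i$.

If $\Psi_1=0$, this is clear from $\Psi^*=\sigma(\theta/b)vw^t$. Otherwise $Q_1$ is analytic at
$\lambda_i$, and hence so is $\Psi$. By Theorem \ref{spanThm}, the singular values of $\Psi_1$ are
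constant, and they are less than $\sigma$. So the spectral projection $\bar xx^t=vx^t/b$ of
$\Psi^*\Psi$ is a polynomial in $\Psi^*\Psi$ with constant coefficients. By Lemma \ref{BP}, this
projection has a pole at $\lambda_i$. Therefore $\Psi^*$ has one too.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{degThm}]
Write $D=D(m,n,d,k)$. We first construct a pair of type $(n',d,D-k)$ with $n'\leq p$.

Suppose that $\rho=d-k<p$. If $\varphi$ is a scalar rational function with exactly $k$ poles in
$\D$, all simple, then $(\varphi,\varphi)$ has type $(1,k,0)$. Applying Lemma \ref{step} $\rho$
times gives a pair of type $(\rho+1,d,e)$ with $e=\sum_{j=k}^{d-1}j=D-k$.

Suppose now that $\rho=p$, and let $d_1=d-p+1>k$. Take Blaschke products $b_0$, $b_1$, $b_2$ of
degrees $d_1-k-1$, $d_1$, $k$, whose product has simple zeros, and let $\psi=b_0/(b_1b_2)$. Let
$\varphi$ be the sum of the principal parts of $\psi$ at the zeros of $b_1$, and let
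$q=\varphi-\psi$. Then $\deg_-q=k$ and $\ind T_\psi=2k+1$. Suppose that $q'\in\Hk$ and
$\|\varphi-q'\|_\infty\leq1$. There is a non-zero $f\in\ker T_\psi\cap\ker H_{q-q'}$, and
\[
  \|f\|_2^2\geq\|\psi f+(q-q')f\|_2^2=\|f\|_2^2+\|(q-q')f\|_2^2.
\]
So $q'=q$. By \eqref{AAK}, $s_k(H_\varphi)=1<s_{k-1}(H_\varphi)$, and $(\varphi,q)$ has type
$(1,d_1,d_1-k-1)$. Applying Lemma \ref{step} $p-1$ times gives a pair of type $(p,d,e)$ with
$e=d_1-k-1+\sum_{j=d_1}^{d-1}j=D-k$.

In either case, let $(\Phi,Q)$ be the resulting pair. Subtract $\pP_+\Phi$ from both functions,
and border them with zeros to the size $m\times n$. Property (a) persists, because passing to a
corner of a competing approximant increases neither its number of poles nor the singular values
of the error. For the new pair, $\deg_-\Phi=d$ and $\deg_+\Phi=0$. By \eqref{gap}, $\deg_-Q=k$,
and by (d), $\deg_+Q=\deg_+(\Phi-Q)\geq D-k$. Hence $\deg Q\geq D$.
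\end{proof}

\end{document}
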